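\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\bF{\mathbb F}
\def\bQ{\mathbb Q}
\def\bZ{\mathbb Z}
\def\tM{\widetilde{M}}
\def\ra{\rightarrow}
\def\ov{\overline}

\begin{document}
\title[Quasi-$F$-split varieties with trivial canonical bundle]{Quasi-$F$-split varieties with trivial canonical bundle:\\ Witt vector orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudin conjectured that a smooth proper quasi-$F$-split variety with trivial canonical bundle is quasi-$F^{\infty}$-split if the characteristic is large compared to the dimension. We prove this in every odd characteristic and every dimension, which is best possible. More precisely we show that the top Witt vector cohomology of such a variety is free, of rank equal to the height; in characteristic $2$ this holds after an \'etale cover of degree at most $2$. We will attach to the variety an ``orientation character'', with values in the automorphism group of a one dimensional formal group, and we will prove that this character has finite image.
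\end{abstract}

\maketitle

\section{Main concepts and results}

\subsection{Introduction}
Quasi-$F$-splitting, introduced by Yobuko \cite{Y}, is a weakening of Frobenius splitting defined by means of Witt vectors; for a K3 surface it amounts to the finiteness of the height. Splittings of Frobenius can be composed but quasi-splittings cannot. So each power $F^e$ of Frobenius gives a new condition, and a variety satisfying all of them is called quasi-$F^{\infty}$-split \cite{TWY}. Whether the first condition implies the others, when the canonical class is trivial, was asked in a local form in \cite{KT}.

Baudin \cite{Ba} showed that for smooth projective surfaces the answer is yes if $p\neq 2$ and no if $p=2$. He conjectured (cf. the discussion after Theorem B in loc. cit.) that for each $d$ there is an integer $p_d$ such that, in characteristic $p>p_d$, all smooth proper quasi-$F$-split $K$-trivial varieties of dimension $d$ are quasi-$F^{\infty}$-split; already the case $d=3$ is left open there. The aim of this paper is to prove the conjecture, with $p_d=2$ for all $d$.

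\subsection{Quasi-splittings of Frobenius}
We fix an algebraically closed field $k$ of characteristic $p>0$ and we set $W=W(k)$. The letter $X$ always stands for a connected smooth proper $k$-scheme of dimension $d\geq 1$, with canonical bundle $\omega$; we do not assume $X$ projective. The sheaf $W_n\cO$ of Witt vectors of length $n$ carries the ring endomorphism $F$ induced by $a\mapsto a^p$. We write $V$ both for the shift $W_n\cO\ra W_{n+1}\cO$ and for its truncation $W_n\cO\ra W_n\cO$; so $FV=VF=p$. For a line bundle $L$ let $[L]_n$ be the invertible $W_n\cO$-module whose transition functions are the Teichm\"uller lifts of those of $L$.

One says that $X$ is {\it $n$-quasi-$F^e$-split} if the kernel of
$$F^e:H^d(X,[\omega]_n)\ra H^d(X,[\omega^{p^e}]_n)$$
has zero image in $H^d(X,\omega)$. (This is the definition in \cite{TWY, Ba}, read through duality on $W_nX$.) One says that $X$ is {\it quasi-$F^e$-split} if this holds for some $n$, and {\it quasi-$F^{\infty}$-split} if $X$ is quasi-$F^e$-split for all $e$. The {\it height} $h$ of a quasi-$F$-split $X$ is the least $n$ that works for $e=1$.

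\subsection{Top Witt vector cohomology}
Assume $\omega\simeq\cO$ and set
$$M_n(X)=H^d(X,W_n\cO),\ \ \ M(X)=\varprojlim M_n(X)=H^d(X,W\cO).$$
Let $m(X)\in\{1,2,...,\infty\}$ be the length of the $W$-module $M(X)$. If $X$ is quasi-$F$-split of height $h$ then $m(X)\geq h$, and $X$ is quasi-$F^e$-split exactly when $e(h-1)<m(X)$; cf. Lemma \ref{cyclic}. So what has to be excluded is that $M(X)$ have finite length.

\subsection{Main results}
Our first result describes $M(X)$; cf. Propositions \ref{growth}, \ref{orientation}, \ref{finite}, and section \ref{last}.

\begin{theorem}\label{structure}
Assume $\omega\simeq \cO$ and $X$ is quasi-$F$-split of height $h$.

1) (Odd characteristic) If $p\neq 2$ then $H^d(X,W\cO)$ is a free $W$-module of rank $h$.

2) (Characteristic two) If $p=2$ then $H^d(X,W\cO)$ is either free of rank $h$, or killed by $2$ and of length $h$. In the second case there is a unique connected \'etale double cover $X'\ra X$ such that $H^d(X',W\cO)$ is free of rank $h$.
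\end{theorem}

The conjecture follows, in a slightly more general form:

\begin{theorem}\label{conjecture}
Assume $\omega$ is numerically trivial and $X$ is quasi-$F$-split of height $h$. If $p=2$ assume, in addition, that $X$ is quasi-$F^2$-split. Then $X$ is quasi-$F^{\infty}$-split. Moreover $X$ is $n$-quasi-$F^e$-split if and only if $n>e(h-1)$.
\end{theorem}

\begin{remark}
i) The prime $2$ is a true exception: by \cite{Ba}, Theorem B, there is a bielliptic surface in characteristic $2$, with $\omega\simeq\cO$, which is quasi-$F$-split but not quasi-$F^2$-split.

ii) For $d\geq 3$ and $\omega\simeq\cO$ the implication in the conjecture was known under cohomological hypotheses: when $H^{d-1}(X,\cO)=0$, and when the crystalline cohomology of $X$ is torsion free in degrees $d$ and $d+1$; cf. \cite{Ba}, section 4.

iii) Let $p\neq 2$ in Theorem \ref{structure}. By \cite{I}, II.3.5, the part of $H^d_{cris}(X/W)\otimes\bQ$ with slopes $<1$ then has dimension $h$ and slope $1-1/h$. So the height, whenever it is finite, can be read off the Newton polygon.
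\end{remark}

\subsection{Comparison with closed manifolds}
The following analogy plays no logical role but it explains our terminology. The top integral cohomology of a closed connected manifold is $\bZ$ or $\bZ/2\bZ$. The Bockstein operator into the top degree is the cup product with a class of degree one, the Wu class, and this class dies on the orientation cover.

For $X$ as in Theorem \ref{structure} there is again a ``Wu class'', lying in $H^1(X,\cO)$. A class in this group need not die on any \'etale cover; the first step of our proof is to show that this one does. (For $h=1$ the use of Artin-Schreier covers to lengthen $M(X)$ goes back to \cite{PZ}.) In the limit over all covers one gets the Dieudonn\'e module $\tM$ of a one dimensional formal group of height $h$, playing the role of $\bZ$, and an {\it orientation character} $\chi:\pi_1(X)\ra \text{Aut}(\tM)$. Here the analogy stops: $\text{Aut}(\tM)$ is an infinite $p$-adic Lie group, non-commutative for $h\geq 2$. The second step is to show that $\chi$ has finite image. For this we prove that $F$-isocrystals on $X$ have constant Newton polygons and then we invoke the theorem on crystalline companions \cite{Abe, AE, K1, K2}.

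\subsection{Organization of the paper}
Section 2 collects what we need about $M(X)$ and proves a lemma on the lower cohomology groups. In section 3 we construct $\tM$ and $\chi$. Section 4 is about slopes of coherent sheaves on $X$ and section 5 is about isocrystals. In section 6 we prove Theorems \ref{structure} and \ref{conjecture}.

\section{Review of Witt vector cohomology}

From now on, until the proof of Theorem \ref{conjecture}, {\it we assume that $\omega\simeq\cO$ and that $X$ is quasi-$F$-split of height $h$}. We write $M_n,M,m$ for $M_n(X),M(X),m(X)$. The next lemma is essentially known; cf. \cite{Y, TWY, Ba}.

\begin{lemma}\label{cyclic}
1) $M_n$ has length $\min\{n,m\}$ and its $V$-stable $W$-submodules are the $V^iM_n$.

2) We have $m\geq h$, $FM_n=V^{h-1}M_n$, and $pM_n=V^hM_n$.

3) $X$ is $n$-quasi-$F^e$-split if and only if $F^e\neq 0$ on $M_n$, if and only if $e(h-1)<\min\{n,m\}$.

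4) If $m=\infty$ then $M$ is a free $W$-module of rank $h$.
\end{lemma}

{\it Proof}. The functor $H^d$ is right exact, so $M_n/V^iM_n=M_i$ for $i\leq n$. As $M_1\simeq k$ each $V^iM_n/V^{i+1}M_n$ has length $\leq 1$. Since $V$ is nilpotent on $M_n$, assertion 1 follows. In particular the kernel of $F^e$ on $M_n$ is either $M_n$ or is contained in $VM_n$; this gives the first equivalence in 3, which uses only that $\omega\simeq\cO$. So $F$ vanishes on $M_{h-1}$ but not on $M_h$, i.e. $FM_h=V^{h-1}M_h\neq 0$. Applying 1 to the submodule $FM_n$ we get 2, hence $F^eM_n=V^{e(h-1)}M_n$, hence 3. If $m=\infty$ then $p$ maps $V^iM/V^{i+1}M$ bijectively onto $V^{i+h}M/V^{i+h+1}M$ for all $i$, which gives 4.
\qed

\medskip

Consider the sheaves
$$Q=W_h\cO/pW_h\cO,\ \ \ B_n=W_n\cO/FW_n\cO.$$
The map $F$ induces an injective ring homomorphism $\iota:\cO\ra Q$, $\iota(a)=[a]^p$, with cokernel $B_h$; it makes $Q$ a coherent $\cO$-module. We have $H^d(X,Q)=M_h/pM_h=M_h$ and, by Lemma \ref{cyclic}, the two maps
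\begin{equation}\label{two}
\iota,\ V^{h-1}:H^d(X,\cO)\ra H^d(X,Q)
\end{equation}
are injective. By Serre duality $\iota$ has an $\cO$-linear retraction $Q\ra\cO$. We also record the identity
\begin{equation}\label{product}
\iota(a)\cdot V^{h-1}(b)=V^{h-1}(a^{p^h}b),\ \ \ a,b\in\cO.
\end{equation}

The inclusion $V^{h-1}M_h\subset FM_h$ turns out to persist in all degrees:

\begin{lemma}\label{alldegrees}
For any $j$ and any $x\in H^j(X,\cO)$ there exists $y\in H^j(X,W_h\cO)$ such that $V^{h-1}x=Fy$.
\end{lemma}

{\it Proof}. Write $H(\ )$ for the sum of the cohomology groups of all degrees. Let $\nu$ be the dimension of the kernel, and hence of the cokernel, of $F$ on $H(\cO)$. By the sequence
\begin{equation}\label{bone}
0\ra\cO\stackrel{F}{\ra}\cO\ra B_1\ra 0
\end{equation}
the space $H(B_1)$ has dimension $2\nu$ and the image $A\subset H(B_1)$ of $H(\cO)$ has dimension $\nu$. Let $I\subset H(B_1)$ be the image of the restriction map $H(B_h)\ra H(B_1)$ and let $K\subset H(B_1)$ be the kernel of $V^{h-1}:H(B_1)\ra H(B_h)$. We must show that $A\subset K$. We will check that $K\subset I\subset A$ and $\dim K\geq\nu$.

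The sequence $0\ra\cO\ra Q\ra B_h\ra 0$ is split and maps to \ref{bone}, by the identity on the left term. So $I$ is killed by the boundary map of \ref{bone}, i.e. $I\subset A$.

Since $F$ is injective on each $W_n\cO$ we have exact sequences
$$(S_{a,b})\ \ \ \ \ \ \ 0\ra B_a\stackrel{V^b}{\longrightarrow}B_{a+b}\ra B_b\ra 0.$$
Now $K$ is the image of the boundary map of $(S_{1,h-1})$. The sequence $(S_{h,h-1})$ maps to $(S_{1,h-1})$ by restriction, the map on the right terms being the identity. Hence $K\subset I$.

Finally, in any short exact sequence of our sheaves, the length of $H$ of the middle term is the sum of the lengths for the two outer terms, minus twice the length of the image of the boundary map. The sequences $(S_{1,h-1})$ and $(S_{h-1,1})$ have the same three terms, so their boundary maps have images of the same length. This reads $\dim K=2\nu-\dim I$, and the latter is $\geq\nu$.
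\qed

\section{Orientation character}

By a {\it cover} we mean a finite \'etale map $\pi:X'\ra X$ with $X'$ connected. There is a trace map $\text{Tr}:\pi_*W_n\cO_{X'}\ra W_n\cO_X$, given \'etale locally by the sum over the sheets. It is surjective and commutes with $F$, $V$, and restriction. So $\text{Tr}:M_n(X')\ra M_n(X)$ is surjective for all $n$ and, by counting lengths, bijective for $n\leq m(X)$. In particular $X'$ is quasi-$F$-split of the same height $h$, and $m(X')\geq m(X)$.

\begin{proposition}\label{growth}
If $m(X)<\infty$ there is a cover $X'\ra X$ with $m(X')>m(X)$.
\end{proposition}

{\it Proof}. Let
$$\beta:H^{d-1}(X,\cO)\ra M_m,\ \ \ \delta:H^{d-1}(X,W_h\cO)\ra M_m$$
be the boundary maps of the sequences
$$0\ra W_m\cO\stackrel{V^i}{\longrightarrow}W_{m+i}\cO\ra W_i\cO\ra 0$$
for $i=1$ and $i=h$ respectively. The map $\delta$ commutes with $F$ and $V$, and $\beta(x)=\delta(V^{h-1}x)$. As $M_{m+i}$ has length $m$, the image of $\beta$ is the line $V^{m-1}M_m$ and the image of $\delta$ is $N:=V^{m-h}M_m$. By Lemma \ref{cyclic} the restrictions of $F$ and $V^{h-1}$ to $N$ have the same kernel, namely $VN$.

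The kernel of the semilinear map $\beta$ is a hyperplane. So, by Serre duality, there is a non-zero $\kappa\in H^1(X,\cO)$ such that
$$\beta(x)=0\ \Longleftrightarrow\ \kappa\cup x=0.$$

{\it Claim. $F^h\kappa$ is a non-zero multiple of $\kappa$.}

Let $x\in H^{d-1}(X,\cO)$. Choose $y$ as in Lemma \ref{alldegrees} and let $\ov{y}\in H^{d-1}(X,\cO)$ be its restriction. Then
$$\beta(x)=\delta(Fy)=F\delta(y),\ \ \ \beta(\ov{y})=\delta(V^{h-1}y)=V^{h-1}\delta(y).$$
So $\beta(x)=0$ if and only if $\beta(\ov{y})=0$; in other words $\kappa\cup x=0$ if and only if $\kappa\cup\ov{y}=0$. On the other hand in $H^{d-1}(X,Q)$ we have $\iota(\ov{y})=Fy=V^{h-1}x$. Hence, by \ref{product},
$$\iota(\kappa\cup\ov{y})=\iota(\kappa)\cup V^{h-1}x=V^{h-1}(F^h\kappa\cup x)$$
in $H^d(X,Q)$. The maps \ref{two} being injective, $\kappa\cup\ov{y}=0$ if and only if $F^h\kappa\cup x=0$. Thus $\kappa$ and $F^h\kappa$ define the same hyperplane, and the Claim follows.

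After rescaling $\kappa$ we may assume $F^h\kappa=\kappa$. By the Artin-Schreier sequence $\kappa$ comes from $H^1_{et}(X,\bF_{p^h})$, so $\pi^*\kappa=0$ for some cover $\pi:X'\ra X$. Let $\beta':H^{d-1}(X',\cO)\ra M_m(X')$ be defined like $\beta$, with the same $m=m(X)$. For any $x'\in H^{d-1}(X',\cO)$ we have
$$\kappa\cup\text{Tr}(x')=\text{Tr}(\pi^*\kappa\cup x')=0,$$
hence $\text{Tr}(\beta'(x'))=\beta(\text{Tr}(x'))=0$. As the trace is bijective on $M_m(X')$ we get $\beta'=0$. So $M_{m+1}(X')$ has length $m+1$.
\qed

\medskip

Fix a base point, let $X'$ run through the pointed Galois covers of $X$, and set
$$\tM=\varprojlim_{n,X'}M_n(X'),$$
the limit being taken along restrictions and traces. By Proposition \ref{growth} the numbers $m(X')$ are unbounded. So $\tM/V^n\tM$ has length $n$; it equals $M_n(X')$ as soon as $m(X')\geq n$. As in Lemma \ref{cyclic} the $W$-module $\tM$ is free of rank $h$ and $F\tM=V^{h-1}\tM$. Hence $\tM$ is the Cartier-Dieudonn\'e module of a one dimensional formal group of height $h$. Note that $\tM$ does not change if $X$ is replaced by a cover.

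We recall the classical structure of such modules \cite{H}. There is an element $\gamma\in\tM\backslash V\tM$ with $F\gamma=V^{h-1}\gamma$. The set
$$\cT=\{z\in\tM;\ Fz=V^{h-1}z\}$$
is a free $W(\bF_{p^h})$-module with basis $\gamma,V\gamma,...,V^{h-1}\gamma$, and $\tM=W\otimes_{W(\bF_{p^h})}\cT$. The $W$-linear endomorphisms of $\tM$ commuting with $F$ and $V$ form the maximal order $\cO_D$ of a division algebra $D$ of finite dimension over $\bQ_p$.

\begin{definition}
The {\it orientation character} of $X$ is the homomorphism $\chi:\pi_1(X)\ra\cO_D^{\times}$ given by the action of the deck transformations on $\tM$.
\end{definition}

\begin{proposition}\label{orientation}
1) $m(X)$ is the supremum of the integers $n$ such that $\chi$ is trivial on $\tM/V^n\tM$. In particular $\chi\equiv 1$ mod $p$, and $m(X)=\infty$ if and only if $\chi$ is trivial.

2) If the image of $\chi$ is finite and non-trivial then $p=2$, the image is $\{\pm 1\}$, and $m(X)=h$.

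3) Assume $k=\ov{\bF}_p$ and $X=X_0\otimes k$, with $X_0$ defined over a finite field $\bF_q\supset\bF_{p^h}$. Then $\chi$ extends to a continuous homomorphism $\pi_1(X_0)\ra\cO_D^{\times}$. The resulting representation of $\pi_1(X_0)$ on $\cT\otimes_{W(\bF_{p^h})}\ov{\bQ}_p$ is semisimple.
\end{proposition}

{\it Proof}. For a Galois cover with group $G$ the trace identifies the $G$-coinvariants of $\pi_*W_n\cO_{X'}$ with $W_n\cO_X$. By the right exactness of $H^d$, $M_n(X)$ is therefore the module of coinvariants of $\pi_1(X)$ in $\tM/V^n\tM$. This gives 1, because $m(X)\geq h$ and $V^h\tM=p\tM$.

The group $1+p\cO_D$ is torsion free for $p\neq 2$, and so is $1+4\cO_D$ for $p=2$. If $p=2$ and $g\in 1+2\cO_D$ has finite order then $g^2\in 1+4\cO_D$, so $g^2=1$, so $g=\pm 1$ because $D$ is a division algebra. This and 1 give 2.

In 3 the group $\pi_1(X_0)$ acts on the tower of covers of $X$, hence on $\tM$. The action is $W(\bF_q)$-linear and commutes with $F$ and $V$. So it preserves $\cT$, and the $W$-linear extension of its restriction to $\cT$ takes values in $\cO_D^{\times}$. The image of $\cT$ in any $M_n(X')$ is a finite set, and both $X'$ and the elements of this set are defined over a finite field; this proves continuity. The $\bQ_p$-subalgebra of $D$ generated by the image of $\pi_1(X_0)$ is a division algebra, so its tensor product with $\ov{\bQ}_p$ is semisimple.
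\qed

\section{Slopes of sheaves}

Choose a birational morphism $u:\widehat{X}\ra X$ from a projective variety and an ample divisor $H$ on $\widehat{X}$. For a line bundle $L$ on $X$ set $\deg L=u^*L\cdot H^{d-1}$. Non-zero effective divisors have positive degree. An open set of $X$ is called {\it big} if its complement has codimension $\geq 2$. In this section sheaves are coherent and torsion free, and tensor operations are taken modulo torsion.

We define slopes $\mu(E)=\deg(\det E)/\text{rank}(E)$ and semistability as usual. Any $E$ embeds into $L^{\oplus r}$ for some line bundle $L$, so the slopes of the subsheaves of $F^{e*}E$ are at most $p^e\deg L$. In particular Harder-Narasimhan filtrations exist; we denote by $\mu_{max}$ and $\mu_{min}$ their extreme slopes. A sheaf is {\it strongly semistable} if all its Frobenius pull backs are semistable.

For $X$ projective and $u$ the identity the two assertions below are due to Langer (\cite{La}, Theorem 2.7) and to Ramanan and Ramanathan (\cite{RR}, Theorem 3.23) respectively. We recall their arguments in order to make it clear that projectivity is not needed.

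\begin{lemma}\label{formal}
1) For any $E$ there exists $e\geq 0$ such that the Harder-Narasimhan quotients of $F^{e*}E$ are strongly semistable.

2) If $E_1,E_2$ are strongly semistable then so is $E_1\otimes E_2$.
\end{lemma}

{\it Proof}. For 1 let $f_e$ be the Harder-Narasimhan polygon of $F^{e*}E$, divided by $p^e$. The $f_e$ increase to a concave polygon $f$. If $f$ is linear then $E$ is strongly semistable. If not, let $i$ be a break point of $f$, where the slope drops by $\epsilon>0$. For $e$ large, $i$ is a break point of $f_e$ with drop $>\epsilon/2$; let $P_e\subset F^{e*}E$ be the corresponding subsheaf. Any other saturated subsheaf of rank $i$ of $F^{e*}E$ has degree $\leq p^e(f_e(i)-\epsilon/2)$. Since $f_e(i)$ converges we get $F^*P_e=P_{e+1}$ for $e$ large, and we conclude by induction on the rank.

For 2 set $\mu=\mu(E_1)+\mu(E_2)$. It is enough to show that $\deg L\leq s\mu$ for any rank one subsheaf $L\subset\wedge^s(E_1\otimes E_2)$, and we may first pull back by a power of $F$. Consider a generator $v$ of $L$ at the generic point and the action of $SL(E_1)\times SL(E_2)$. If $v$ is semistable, a homogeneous invariant not vanishing at $v$ gives, on a big open set, a non-zero map from a power of $L$ to a product of powers of the $\det E_i$; hence $\deg L\leq s\mu$. Otherwise Kempf's optimal parabolic \cite{Ke} is defined over the perfect closure of $k(X)$, hence over $k(X)$ after a Frobenius pull back. It defines flags of saturated subsheaves $N\subset E_i$. By \cite{RR}, Proposition 1.12, the leading term of $v$ is semistable for the Levi quotient, the linearization being shifted by the weights of the flags. A semi-invariant not vanishing on it gives, in the same way,
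$$\deg L\leq s\mu+\sum_{i}\sum_{N\subset E_i}c_N(\mu(N)-\mu(E_i)),\ \ \ c_N\geq 0,$$
and each term of the sum is $\leq 0$.
\qed

\medskip

The proof of the next proposition is that of Jovinelly, Lehmann, and Riedl \cite{JLR}, section 3, who treat projective $F$-split varieties. The input \ref{fol} is due to Baudin, who applies their method to projective quasi-$F$-split varieties in \cite{Ba}, section 3.

\begin{proposition}\label{slopes}
1) Semistable sheaves on $X$ are strongly semistable.

2) If a vector bundle on a big open set of $X$ has a connection then its maximal destabilizing subsheaf is horizontal.
\end{proposition}

{\it Proof}. Let $T$ be the tangent bundle. By a {\it foliation} we mean a saturated subsheaf $\cF\subset T$ closed under brackets and $p$-th powers. We first check that
\begin{equation}\label{fol}
\deg\det(T/\cF)\geq 0.
\end{equation}
Let $\pi:X\ra Y$ be the quotient by $\cF$; it is a normal proper variety and $\cO_X^p\subset\cO_Y\subset\cO_X$. The non-zero map $F:M_h\ra M_h$ factors through $H^d(Y,W_h\cO_Y)$. So $H^d(Y,\cO_Y)\neq 0$, i.e. $\omega_Y$ has a non-zero section. On a big open set we have $\pi^*\omega_Y\simeq\omega\otimes(\det\cF)^{1-p}$; cf. \cite{Ek}. So $\deg\det\cF\leq 0$, which is \ref{fol}.

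Given $E$ take $e$ minimal in Lemma \ref{formal}. To prove 1 we must show that $e=0$. Assume $e\geq 1$. By Cartier descent and minimality some step $P$ of the Harder-Narasimhan filtration of $F^{e*}E$ is not horizontal for the canonical connection $\nabla$. The kernel $\cF$ of the $\cO$-linear map
$$T\ra{\mathcal H}om(P,F^{e*}E/P),\ \ \ v\mapsto\nabla_v,$$
is a foliation, because $\nabla$ has zero curvature and zero $p$-curvature. Also $\cF\neq T$. By Lemma \ref{formal} the target has $\mu_{max}<0$. This contradicts \ref{fol}.

So Frobenius pull backs and tensor products preserve semistability. Now let $\cF\subset T$ be the part of the Harder-Narasimhan filtration with slopes $\geq 0$. The maps $\wedge^2\cF\ra T/\cF$ and $F^*\cF\ra T/\cF$ induced by the bracket and the $p$-th power vanish for reasons of slope. Hence $\cF$ is a foliation and \ref{fol} forces $\cF=T$. Thus $\mu_{max}(\Omega^1)\leq 0$. If $B\subset E$ is the maximal destabilizing subsheaf in 2 we get $\mu_{max}((E/B)\otimes\Omega^1)<\mu(B)$, so the map $B\ra(E/B)\otimes\Omega^1$ induced by the connection is zero.
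\qed

\section{Isocrystals}

Let $\cE$ be a convergent $F$-isocrystal of rank $r\geq 1$ on $X$, with Frobenius $\phi:F^*\cE\simeq\cE$; we refer to \cite{K0} for the basic facts. By a {\it lattice} in $\cE$ we mean a locally free crystal $E$ on a big open set $U$, together with an identification $E\otimes\bQ=\cE_{|U}$; we shrink $U$ freely. On a local smooth formal lift $Spf\ A$ of $U$ a lattice is a finitely generated projective $A$-submodule that spans $\cE$ and is stable under the connection. It is determined by its localization at the prime $pA$.

Lattices exist: $\cE$ comes from a coherent crystal (\cite{Be}, 2.4.2), whose double dual is locally free on a big open set. Sums of lattices are defined by taking double duals as well. We write $\ov{E}=E/pE$; this is a vector bundle with a connection. We say that $E$ is {\it semistable} if $\ov{E}$ is a semistable sheaf.

For any lattice $E$ the image $\phi E:=\phi(F^*E)$ is a lattice with reduction $F^*\ov{E}$. The determinants of two lattices differ by a power of $p$. So $\det\ov{E}\simeq\det F^*\ov{E}$, and hence all $\ov{E}$ have degree $0$.

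The first assertion below is proved by Langton's method \cite{Lt}; semistable lattices in isocrystals were used by Esnault and Shiho in \cite{ES}.

\begin{lemma}\label{lattices}
1) There exists a semistable lattice in $\cE$.

2) If $E,E'$ are semistable lattices then so are $\phi E$ and $E+E'$.
\end{lemma}

{\it Proof}. Choose a lattice $E_0$ for which $\mu:=\mu_{max}(\ov{E}_0)$ is minimal and, subject to this, the rank of the maximal destabilizing subsheaf is minimal. Assume $\mu>0$. Define $E_{n+1}\subset E_n$ inductively as the preimage of the maximal destabilizing subsheaf $P_n\subset\ov{E}_n$. By Proposition \ref{slopes} it is a lattice, and we have exact sequences
$$0\ra\ov{E}_n/P_n\ra\ov{E}_{n+1}\ra P_n\ra 0.$$
By induction and the choice of $E_0$ each $P_{n+1}$ has slope $\mu$, maps injectively to $P_n$, and has the same rank as $P_n$. So $E_n$ has non-zero image in $\ov{E}_0$, for all $n$.

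Choose $c$ with $p^c\phi E_0\subset E_0$. We claim that $p^{c-n}\phi E_n\subset E_0$ for all $n$. Indeed if this holds for $n$ then $p^{c-n}\phi$ induces a map $F^*\ov{E}_n\ra\ov{E}_0$. This map kills $F^*P_n$, which is semistable of slope $p\mu>\mu$; so the claim holds for $n+1$. As $\phi$ is an isomorphism we get $E_n\subset pE_0$ for $n$ large, a contradiction. Hence $\mu=0$, which proves 1.

The lattice $\phi E$ is semistable by Proposition \ref{slopes}. For the sum we use the following fact:

\medskip

$(*)$ The image of a map between semistable bundles of degree $0$ has degree $0$ and is a subbundle on a big open set.

\medskip

\noindent (Indeed the image has degree $\geq 0$ and its saturation has degree $\leq 0$.) Let $a\geq 0$ be minimal with $p^aE'\subset E$; we use induction on $a$. If $a\geq 1$ let $P\subset\ov{E}$ be the image of $p^aE'$. The reduction of $E''=E+p^{a-1}E'$ is an extension of $P$ by $\ov{E}/P$, so it is semistable by $(*)$. Since $p^{a-1}E'\subset E''$ and $E''+E'=E+E'$ the induction hypothesis applies.
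\qed

\medskip

For abelian varieties over finite fields the next statement is a theorem of Tsuzuki \cite{Ts}.

\begin{proposition}\label{newton}
The Newton polygon of $\cE$ is the same at all points of $X$.
\end{proposition}

{\it Proof}. The locus where the Newton polygon differs from the generic one is closed and of pure codimension one; cf. \cite{dJO} and \cite{K0}, Theorem 3.12. So it is enough to prove constancy on a big open set. Replacing $\cE$ by its exterior powers it is enough to do this for the smallest slope.

Let $a/b$ be the smallest generic slope and set $\Phi=p^{-a}\phi^b$. Let $E$ be a semistable lattice. The generic slopes of $\Phi$ are $\geq 0$ so, by the Dieudonn\'e-Manin theorem, all $\Phi^nE$ are contained in $p^{-c}E$ for some $c$. The increasing sequence of lattices $E+\Phi E+...+\Phi^nE$ is therefore stationary. By Lemma \ref{lattices} we may replace $E$ by its limit and assume that $\Phi E\subset E$.

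Consider the map $F^{br*}\ov{E}\ra\ov{E}$ induced by $\Phi^r$. It is non-zero because $0$ is a generic slope of $\Phi$. By $(*)$ it is non-zero at every point of a big open set. At such a point $\Phi$ preserves a lattice of rank $r$ and is not nilpotent on it mod $p$, so its smallest slope is $0$.
\qed

\medskip

We will need the following case of Deligne's conjecture on companions. It is due to Abe \cite{Abe} for curves and to Abe-Esnault \cite{AE} and Kedlaya \cite{K1, K2} in general.

\begin{theorem}\label{companions}
Let $X_0$ be a smooth connected variety over $\bF_q$ and let $\cE$ be an irreducible overconvergent $F$-isocrystal on $X_0$, with coefficients in $\ov{\bQ}_p$ and determinant of finite order. For a closed point $x$ let $P_x$ be the characteristic polynomial of Frobenius at $x$.

1) The coefficients of all $P_x$ lie in one number field.

2) The roots of $P_x$ have absolute value $1$ at all places of $\ov{\bQ}$ not above $p$, archimedean or not.

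3) For any automorphism $\tau$ of $\ov{\bQ}$ there is an irreducible overconvergent $F$-isocrystal $\cE_{\tau}$ on $X_0$, with coefficients in $\ov{\bQ}_p$, whose characteristic polynomials are the $\tau(P_x)$.
\end{theorem}

\begin{proposition}\label{finite}
If $k=\ov{\bF}_p$ then the orientation character of $X$ has finite image.
\end{proposition}

{\it Proof}. By assertion 3 in Proposition \ref{orientation} it is enough to show that any irreducible continuous representation $\rho:\pi_1(X_0)\ra GL_r(\ov{\bQ}_p)$ has finite image on $\pi_1(X)$. As $X_0$ is smooth and proper, the image of $\pi_1(X)$ in the abelianization of $\pi_1(X_0)$ is finite \cite{KL}. So, after twisting by a character of the Galois group of $\bF_q$, we may assume that $\det\rho$ has finite order.

Continuous $p$-adic representations of $\pi_1(X_0)$ are equivalent to unit root convergent $F$-isocrystals on $X_0$ \cite{Cr}. Let $\cE$ correspond to $\rho$. It is irreducible, and it is overconvergent because $X_0$ is proper. Consider its companions $\cE_{\tau}$. By Proposition \ref{newton}, applied after forgetting the coefficients and pulling back to $X$, each $\cE_{\tau}$ has constant Newton polygon. So it has a slope filtration (\cite{Ka} and \cite{K0}, section 4) and, being irreducible, it has only one slope. The product of the roots of $\tau(P_x)$ is a root of unity, so this slope is $0$.

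We end as in Koshikawa \cite{Ko}. The roots of the $P_x$ have absolute value $1$ at all places, so they are roots of unity. Their degrees over $\bQ$ are bounded, so only finitely many of them occur. By the Chebotarev theorem and continuity the trace of $\rho$ takes finitely many values. The image of $\rho$ spans the matrix algebra, so its elements are determined by the traces of their products with finitely many fixed elements of the image. Hence the image is finite.
\qed

\section{Specialization and conclusion}\label{last}

\begin{lemma}\label{special}
If $m(X)<\infty$ there is a connected smooth proper $X_1$ over $\ov{\bF}_p$, with trivial canonical bundle, which is quasi-$F$-split of height $h$ and has $m(X_1)=m(X)$.
\end{lemma}

{\it Proof}. Spread $X$ out to a smooth proper scheme $\cX$ over the perfection $A\subset k$ of a finitely generated $\bF_p$-algebra. We may assume that the fibers are geometrically connected, that the relative canonical bundle is trivial, and that $H^d(\cX,\cO)\simeq A$. Set $N=H^d(\cX,W_{m+1}\cO)$.

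Let $A\ra K$ be a homomorphism to a perfect field. For any $A$-algebra $R$ the natural map $W_n(R)\otimes_{W(A)}W(K)\ra W_n(R\otimes_AK)$ is an isomorphism; this follows by induction on $n$, using the filtration by powers of $V$ and the fact that $A$ and $K$ are perfect. By the right exactness of $H^d$ we get
$$N\otimes_{W(A)}W(K)=H^d(\cX_K,W_{m+1}\cO),$$
compatibly with $F$ and $V$.

Each $V^iN/V^{i+1}N$ is a cyclic $A$-module. After inverting an element of $A$ each of them is either $0$ or free of rank one. Since $A=W(A)/p$ and $W(K)$ has no $p$-torsion, $\text{Tor}_1^{W(A)}(A,W(K))=0$. So the length of $H^d(\cX_K,W_{m+1}\cO)$ is independent of $K$. Taking $K=k$ we see that it equals $m$. For the same reason each $N/V^iN$ embeds into $M_i$. Hence $FN\subset V^{h-1}N$, and the induced map $N/VN\ra V^{h-1}N/V^hN$ sends a generator to $a$ times a generator, for some $0\neq a\in A$. We take for $X_1$ the fiber of $\cX$ at any homomorphism $A[1/a]\ra\ov{\bF}_p$.
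\qed

\medskip

{\it Proof of Theorem \ref{structure}}. If $m(X)=\infty$ then $M(X)$ is free of rank $h$ by Lemma \ref{cyclic}. Assume $m(X)<\infty$ and let $X_1$ be as in Lemma \ref{special}. By Propositions \ref{finite} and \ref{orientation}, applied to $X_1$, we have $p=2$ and $m(X)=h$. Then $2M(X)=V^hM(X)=0$. This proves assertion 1 and the dichotomy in assertion 2.

In the second case of the dichotomy Proposition \ref{growth} provides a cover $X''$ with $m(X'')>h$. By what we just proved $m(X'')=\infty$, i.e. $\chi$ is trivial on $\pi_1(X'')$. So $\chi$ has finite image and, by Proposition \ref{orientation}, this image is $\{\pm 1\}$. A cover $X'$ has $m(X')=\infty$ if and only if $\pi_1(X')$ is contained in the kernel of $\chi$, and exactly one double cover has this property.
\qed

\medskip

{\it Proof of Theorem \ref{conjecture}}. Here $\omega$ is only assumed numerically trivial. As $X$ is quasi-$F$-split we have $H^d(X,[\omega^p]_h)\neq 0$, hence $H^d(X,\omega^{p^i})\neq 0$ for some $i\geq 1$. So $\omega^{1-p^i}$ has a non-zero section and is therefore trivial. Let $r$ be the order of $\omega$, which is prime to $p$, and let $\pi:Y\ra X$ be the corresponding connected \'etale $\mu_r$-cover. Then $\omega_Y\simeq\cO_Y$, and decomposing under $\mu_r$ we get
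$$M_n(Y)=\bigoplus_{i\in\bZ/r\bZ}H^d(X,[\omega^i]_n),\ \ \ M_1(Y)=H^d(X,\omega).$$
If $F^e\neq 0$ on $M_n(Y)$ then its kernel is contained in $VM_n(Y)$, so $X$ is $n$-quasi-$F^e$-split. Conversely if $X$ is $n$-quasi-$F^e$-split then $F^e$ does not kill a lift to $H^d(X,[\omega]_n)$ of a non-zero element of $H^d(X,\omega)$. So $X$ is $n$-quasi-$F^e$-split if and only if $Y$ is, and we may assume $\omega\simeq\cO$.

If $h=1$ or $m=\infty$ we are done by assertion 3 in Lemma \ref{cyclic}. Otherwise Theorem \ref{structure} gives $p=2$ and $m=h\geq 2$. Then $2(h-1)\geq m$, so $X$ is not quasi-$F^2$-split, contrary to our hypothesis.
\qed

\end{document}
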